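\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{maincor}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\S{\mathbb{S}}
\def\B{\mathbb{B}}
\def\C{\mathcal{C}}
\def\g{\gamma}
\def\D{\Delta}
\def\e{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\begin{document}

\title{Uniformization of Cantor sets without an extra dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vellis proved that every compact, uniformly perfect and uniformly disconnected subset of $\R^n$ can be mapped onto the ternary Cantor set by a quasiconformal homeomorphism of $\R^{n+1}$. We determine when this can be done in $\R^n$ itself, $n\geq3$. For $n\neq4$ it can be done exactly when the complement of the set is simply connected in a scale-invariant sense; a second criterion is valid in all dimensions. It can always be done if the Assouad dimension of the set is at most $n-2$, and we construct wild Cantor sets showing that this bound is sharp for every $n\geq3$.
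\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\C$ be the ternary Cantor set, placed on the first coordinate axis of $\R^n$. A Cantor set $X\subset\R^n$ is \emph{tame} if $X=F(\C)$ for a homeomorphism $F$ of $\R^n$, and \emph{wild} otherwise. We call $X$ \emph{quasiconformally tame in $\R^n$} if $F$ can be taken quasiconformal or, equivalently, quasisymmetric. This paper is concerned with recognizing such sets.

Two necessary conditions are well known. A set $X$ with more than one point is \emph{$c$-uniformly perfect} if it meets $B(x,r)\setminus B(x,r/c)$ whenever $x\in X$ and $0<r<\diam X$. An \emph{$r$-chain} is a finite sequence of points with consecutive distances less than $r$, and $X$ is \emph{$c$-uniformly disconnected} if, for all $r>0$, every $r$-chain in $X$ has diameter at most $cr$. (For compact sets this agrees with the definition in \cite{Ve}, up to the value of $c$.) By a theorem of David and Semmes \cite[Proposition 15.11]{DS}, these two properties characterize the compact subsets of $\R^n$ that are quasisymmetric to $\C$ as metric spaces. The following is known about ambient maps.

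\begin{theorem}[MacManus {\cite[Theorem 3]{MM}}]\label{thm:MM}
A compact set $X\subset\R^2$ is quasiconformally tame in $\R^2$ exactly when it is uniformly perfect and uniformly disconnected.
\end{theorem}

\begin{theorem}[Vellis {\cite[Theorem 1]{Ve}}]\label{thm:Ve}
A compact set $X\subset\R^n\times\{0\}$ is quasiconformally tame in $\R^{n+1}$ exactly when it is uniformly perfect and uniformly disconnected.
\end{theorem}

The extra dimension in Theorem \ref{thm:Ve} is needed for $n=3$, because of self-similar Antoine necklaces, and for $n=4$, because of an example of Pankka and Wu \cite{PW}. Wildness is not the only obstruction: Fletcher and Vellis \cite[Proposition 1.4]{FV} found a tame, uniformly perfect and uniformly disconnected set in $\R^3$ which is not quasiconformally tame there. They also proved quasiconformal tameness for self-similar sets in $\R^3$ whose generators map a closed topological ball to disjoint subsets of its interior \cite[Theorem 1.3]{FV}.

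Our first result removes from Theorem \ref{thm:Ve} the assumption that the set lies in a hyperplane. A \emph{$K$-quasiball} is the image of the open unit ball $\B^n$ under a $K$-quasiconformal homeomorphism of $\R^n$. We call a compact set $X\subset\R^n$ \emph{$c$-uniformly tame} if for all $x\in X$ and $r>0$ there is a $c$-quasiball $Q$ with
\[ x\in Q\subset B(x,r)\qquad\text{and}\qquad\dist(\partial Q,X)\geq r/c.\]
These quasiballs may overlap in any way. We call $\R^n\setminus X$ \emph{$c$-uniformly simply connected} if every loop $\g$ in $\R^n\setminus X$ extends to a continuous map $\Gamma$ of the closed disk with
\[ \diam\Gamma\leq c\diam\g\qquad\text{and}\qquad\dist(\Gamma,X)\geq\dist(\g,X)/c.\]
Here maps are identified with their images.

\begin{maintheorem}\label{thm:main}
Let $n\geq3$ and let $X\subset\R^n$ be compact. The following are quantitatively equivalent.
\begin{enumerate}
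\item There is a quasisymmetric homeomorphism $F$ of $\R^n$ with $F(\C)=X$.
\item $X$ is uniformly perfect and uniformly tame.
\end{enumerate}
These conditions imply the next one, and for $n\neq4$ they are quantitatively equivalent to it.
\begin{enumerate}
\setcounter{enumi}{2}
\item $X$ is uniformly perfect and uniformly disconnected, and $\R^n\setminus X$ is uniformly simply connected.
\end{enumerate}
\end{maintheorem}

Theorem \ref{thm:Ve} is recovered in \textsection\ref{sec:cor}. The equivalence of (1) and (3) is a quasiconformal counterpart of the taming theorems of Bing \cite{Bi} and McMillan \cite{Mc}, which enter its proof. We do not know whether (3) implies (1) when $n=4$.

Our second result has no topological hypothesis and includes $n=4$. Recall that $X$ is \emph{$(C,s)$-homogeneous} if, for $0<r\leq R$, its intersection with any ball of radius $R$ can be covered by at most $C(R/r)^s$ balls of radius $r$. The \emph{Assouad dimension} $\dim_AX$ is the infimum of the $s$ for which this holds with some $C$.

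\begin{maintheorem}\label{thm:dim}
For $n\geq3$ and $c\geq1$ there is $\e=\e(n,c)>0$ such that every compact, uniformly perfect and $c$-uniformly disconnected set $X\subset\R^n$ with
\[\dim_AX<n-2+\e\]
is quasiconformally tame in $\R^n$. In particular, Theorem \ref{thm:MM} holds in $\R^n$ for all compact sets of Assouad dimension at most $n-2$.
\end{maintheorem}

It is classical that two-dimensional polyhedra can be pushed off a compact set of zero $(n-2)$-dimensional Hausdorff measure; see \cite[\S6]{LV}. Theorem \ref{thm:dim} reaches and passes the critical dimension because uniformly disconnected sets are purely unrectifiable. The number $\e$ comes from a compactness argument and is not explicit. It cannot be chosen independently of $c$.

\begin{maintheorem}\label{thm:wild}
For every $n\geq3$ and $s>n-2$ there is a uniformly perfect and uniformly disconnected Cantor set $X\subset\R^n$ such that $\dim_AX<s$ and $\R^n\setminus X$ is not simply connected. In particular, $X$ is wild.
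\end{maintheorem}

Thus the extra dimension in Theorem \ref{thm:Ve} is needed for every $n\geq3$. Wild Cantor sets in all these dimensions are due to Blankinship \cite{Bl}, but we know of no earlier uniformly disconnected example for $n\geq5$.

Theorem \ref{thm:main} also settles the self-similar case for $n\neq4$, extending \cite[Theorem 1.3]{FV}.

\begin{maincor}\label{cor:ss}
Let $n\geq3$, $n\neq4$, and let $X\subset\R^n$ be a Cantor set which is the disjoint union of $\phi_1(X),\dots,\phi_m(X)$ for some contracting similarities $\phi_i$. Then $X$ is quasiconformally tame in $\R^n$ if and only if it is tame.
\end{maincor}

As observed in \cite{FV}, a quasiconformally tame Cantor set in $\R^n$ is the Julia set of a hyperbolic uniformly quasiregular map of $\S^n$. For the sets covered by Theorems \ref{thm:main} and \ref{thm:dim}, the extra dimension can therefore be removed from \cite[Theorem 1.2]{FV} as well.

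After the preliminaries in \textsection\ref{sec:prelim}, we show in \textsection\ref{sec:compress} how to compress a cluster of a uniformly tame set into a round ball. No annulus theorem is used there, which is why dimension four is allowed. Theorems \ref{thm:main}, \ref{thm:dim} and \ref{thm:wild} are proved in \textsection\ref{sec:proof}, \textsection\ref{sec:dim} and \textsection\ref{sec:wild}, respectively.

\section{Preliminaries}\label{sec:prelim}

Let $n\geq2$. Balls are round and open unless stated otherwise, $tD$ is the ball concentric with $D$ and $t$ times as large, and $N_r(A)=\{x:\dist(x,A)<r\}$. The closed unit disk in $\R^2$ is denoted by $\D$. A set is \emph{$r$-separated} if its distinct points are at distance at least $r$. A \emph{homothety} is a map $x\mapsto ax+b$ with $a>0$; there is exactly one homothety from a given ball onto another. A homeomorphism of $\R^n$ is \emph{supported in} an open set $U$ if it is the identity outside a compact subset of $U$.

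We use the term $K$-quasiconformal in the sense of \cite{Va}. This is a local property, it passes to inverses, and dilatations are submultiplicative under composition. For homeomorphisms of $\R^n$ it is quantitatively equivalent to \emph{$\eta$-quasisymmetry}: $|x-a|\leq t|x-b|$ implies $|F(x)-F(a)|\leq\eta(t)|F(x)-F(b)|$, where $\eta$ is a homeomorphism of $[0,\infty)$. We need the standard compactness property \cite[\S\S21, 37]{Va}, \cite[Chapters 10, 11]{He}:
\begin{itemize}
\item[(C)] Let $g_j$ be $K$-quasiconformal homeomorphisms of $\R^n$. If the images of a fixed ball lie in a bounded set and have diameters bounded away from $0$, then a subsequence converges locally uniformly, together with the inverses, to a $K$-quasiconformal homeomorphism of $\R^n$.
\end{itemize}

The \emph{$r$-pieces} of a closed set $T$ are the classes of points that can be joined by $r$-chains in $T$. Distinct $r$-pieces are at distance at least $r$. If $T$ is $c$-uniformly disconnected, they are compact and have diameter at most $cr$. A $c$-uniformly tame set $X$ is $2c$-uniformly disconnected, since an $r$-chain in $X$ cannot leave a quasiball whose boundary is at distance at least $r$ from $X$.

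Closed sets $T_j$ \emph{converge} to a closed set $T$ if $\dist(\cdot,T_j)\to\dist(\cdot,T)$ locally uniformly. Any sequence of closed sets containing $0$ has a convergent subsequence. Let $\mathcal F$ be a family of compact subsets of $\R^n$. A \emph{rescaling} from $\mathcal F$ is a set $(X-x)/r$ with $x\in X\in\mathcal F$ and $r>0$, and a \emph{weak tangent} of $\mathcal F$ is a limit of rescalings. If all members of $\mathcal F$ are $c$-uniformly disconnected, then so are all weak tangents, because an $r$-chain in the limit is a limit of $r$-chains.

\begin{lemma}\label{lem:tangent}
Suppose that for every weak tangent $T$ of $\mathcal F$ there is a quasiball $Q$ with $0\in Q$ and $\partial Q\cap T=\emptyset$. Then the members of $\mathcal F$ are uniformly tame with a common constant.
\end{lemma}

\begin{proof}
There is $a\geq1$ such that every rescaling $X'$ admits an $a$-quasiball $Q$ with $0\in Q\subset B(0,a)$ and $\dist(\partial Q,X')\geq1/a$. Otherwise, choose a counterexample $X_j'$ for each $a=j$ and pass to a convergent subsequence; the quasiball provided for the limit works for $X'_j$ when $j$ is large, a contradiction. Applying this to $X'=a(X-x)/r$ shows that each $X\in\mathcal F$ is $a^2$-uniformly tame.
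\end{proof}

For a finite word $v$ in the letters $1,2$, let $I_v$ be the corresponding interval of length $3^{-|v|}$ in the construction of $\C$, and let $\C_v=\C\cap I_v$. Let $B_v\subset\R^n$ be the ball of radius $\frac343^{-|v|}$ about the midpoint of $I_v$. Then $\C_v\subset B_v$, $\dist(\partial B_v,\C)\geq\frac143^{-|v|}$, and
\begin{equation}\label{eq:Bv}
\tfrac54B_{v1}\text{ and }\tfrac54B_{v2}\text{ are disjoint subsets of }B_v.
\end{equation}

\begin{lemma}\label{lem:nec}
If $F$ is an $\eta$-quasisymmetric homeomorphism of $\R^n$, then $F(\C)$ is uniformly perfect and uniformly tame, with constants depending only on $n$ and $\eta$.
\end{lemma}

\begin{proof}
Uniform perfectness is a quasisymmetric invariant \cite[Lemma 2.1]{Ve}. Let $y\in\C$ and $r>0$. Let $y'$ be a point closest to $y$ with $|F(y')-F(y)|=r$, and put $t=|y-y'|$. There is a ball $D$ with $y\in D\subset B(y,t)$ and $\dist(\partial D,\C)\geq t/15$: take $B(y,t)$ if $t\geq2$, and otherwise $B_v$ for the shortest $v$ with $y\in\C_v$ and $\frac543^{-|v|}\leq t$. Then $F(D)\subset B(F(y),r)$, and for $a\in\partial D$ and $b\in\C$,
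\[ r\leq|F(a)-F(y)|+|F(a)-F(y')|\leq2\eta(30)|F(a)-F(b)|.\qedhere\]
\end{proof}

\section{Quasiconformal compression results}\label{sec:compress}

Let $X\subset\R^n$ be compact and $c$-uniformly tame. We use a variant of the cubical neighborhoods of \cite{MM}. For $r>0$, an \emph{$r$-cell} of $X$ is a component of
\[\bigcup\big\{B(z,2r): z\in(r/\sqrt n)\Z^n,\ \dist(z,X)<r\big\}.\]
This union contains $N_r(X)$. Choosing a point of $X$ within distance $r$ of each center turns a sequence of overlapping balls into a $6r$-chain in $X$. Hence, for each $r$-cell $U$, the set $X\cap U$ is nonempty and compact, and
\begin{equation}\label{eq:cell}
N_r(X\cap U)\subset U,\qquad\diam U\leq24cr.
\end{equation}
Choose one of the balls $B(z,2r)$ forming $U$ and put $D_U=B(z,r)$. The goal of this section is the following.

\begin{proposition}\label{prop:compress}
There are $K\geq1$ and $\delta\in(0,1)$, depending only on $n$ and $c$, such that for every $r$-cell $U$ there are a $K$-quasiconformal homeomorphism $h_U$ supported in $U$ and a ball $b_U$ satisfying:
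\begin{enumerate}
\item $h_U$ maps $N_{\delta r}(X\cap U)\cup b_U$ into $D_U$;
\item $h_U$ is a homothety on $b_U$, and both $b_U$ and $h_U(b_U)$ have radius at least $\delta r$.
\end{enumerate}
\end{proposition}

We first record a standard fact about moving round balls, and a uniform version of it.

\begin{lemma}\label{lem:move}
Let $\Omega\subset\R^n$ be a domain. Let $D_1,\dots,D_m$ be balls whose closures are disjoint subsets of $\Omega$, and let $D_1',\dots,D_m'$ be another such family. There is a diffeomorphism supported in $\Omega$ that maps each $D_i$ onto $D_i'$ by a homothety.
\end{lemma}

\begin{proof}
Since $n\geq2$, the space of $m$-tuples of distinct points of $\Omega$ is connected. Join the two tuples of centers by a smooth path $(z_1(t),\dots,z_m(t))$, $0\leq t\leq1$, in this space. Take $\rho$ smaller than all the radii and such that, for each $t$, the balls $\overline B(z_i(t),2\rho)$ are disjoint subsets of $\Omega$. Let $\chi$ be a smooth function with compact support in $2\B^n$ and equal to $1$ on $\B^n$. The flow of the field $\sum_i\chi((x-z_i(t))/\rho)z_i'(t)$ translates $B(z_i(0),\rho)$ onto $B(z_i(1),\rho)$. Precede it by radial diffeomorphisms that shrink each $D_i$ homothetically onto $B(z_i(0),\rho)$, supported in slightly larger disjoint balls, and follow it by the inverses of the corresponding maps for the $D_i'$.
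\end{proof}

\begin{lemma}\label{lem:move2}
In Lemma \ref{lem:move}, suppose that $\Omega$ is a $K$-quasiball, that all radii are at least $\rho\diam\Omega$, and that each of the families $\{\frac54D_i\}$ and $\{\frac54D_i'\}$ consists of disjoint subsets of $\Omega$. Then the diffeomorphism can be taken $K'$-quasiconformal, with $K'$ depending only on $n$, $K$ and $\rho$.
\end{lemma}

\begin{proof}
Suppose that the configuration $\Omega_j=g_j(\B^n)$, $D_{i,j}$, $D'_{i,j}$ is a counterexample for $K'=j$. Normalize so that $0\in\Omega_j$ and $\diam\Omega_j=1$. By (C) and a volume bound for $m$, we may assume that $m$ is constant, $g_j\to g$, $D_{i,j}\to D_i$ and $D'_{i,j}\to D_i'$. The balls $\frac54D_i$ are disjoint subsets of $\Omega=g(\B^n)$, and so are the balls $\frac54D_i'$. Let $p$ be given by Lemma \ref{lem:move} for the limit configuration.

Let $\tau_{i,j}$ be the homothety of $D_{i,j}$ onto $D_i$, and let $\chi_i$ be smooth, compactly supported in $\frac54D_i$, and equal to $1$ on $\frac98D_i$. The maps
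\[e_j(x)=x+\sum_i\chi_i(x)(\tau_{i,j}(x)-x)\]
tend to the identity in $C^1$. Define $e_j'$ likewise. Every compact subset of $\Omega$ lies in $\Omega_j$ for large $j$. So $(e_j')^{-1}\circ p\circ e_j$ solves the $j$-th problem for large $j$, with bounded dilatation. This is a contradiction.
\end{proof}

The successive squeezing in the next proof is a classical device from the topology of tame Cantor sets; compare \cite{Bi,Os}.

\begin{proof}[Proof of Proposition \ref{prop:compress}]
Suppose that a cell $U_j$ of a $c$-uniformly tame set $X_j$ is a counterexample for $K=j$ and $\delta=1/j$. After scaling and translating by a lattice vector, $r=1$ and $D_{U_j}=\B^n$. By \eqref{eq:cell} there are finitely many possibilities for $U_j$. We may thus assume that $U_j=U$ for all $j$, and that $X_j\cap U$ converges in the Hausdorff metric to a compact set $E$ with $N_1(E)\subset U$. It suffices to find one quasiconformal homeomorphism $h$ supported in $U$ and one ball $b_0$ such that $h$ is a homothety on $b_0$ and $h(E\cup b_0)\subset\B^n$. Indeed, these would satisfy (1) and (2) for all large $j$.

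Let $x\in E$, and let $x_j\in X_j\cap U$ tend to $x$. Apply uniform tameness of $X_j$ at $x_j$ with radius $1/2$. The resulting quasiballs contain $B(x_j,1/(2c))$, so (C) gives a quasiball $Q$ with $x\in Q$, $\overline Q\subset U$ and $\partial Q\cap E=\emptyset$. Cover $E$ by finitely many such quasiballs $Q_1,\dots,Q_m$. The set $S=\bigcup_i\partial Q_i$ is closed and nowhere dense. Choose balls $b_0,\dots,b_m$ with disjoint closures such that
\[\overline{b_0}\subset U\setminus\bigcup_i\overline{Q_i},\qquad\overline{b_i}\subset Q_i\setminus S\quad(1\leq i\leq m).\]

Starting with $E_0=E$, we construct quasiconformal homeomorphisms $s_i$ supported in $Q_i$ such that $E_i=s_i(E_{i-1})$ satisfies
\[E_i\subset\big(E\setminus(Q_1\cup\dots\cup Q_i)\big)\cup b_1\cup\dots\cup b_i.\]
This inclusion for $i-1$ shows that $E_{i-1}$ misses $S$, so $E_{i-1}\cap Q_i$ is compact. Write $Q_i=g_i(\B^n)$. By Lemma \ref{lem:move}, some diffeomorphism supported in $\B^n$ maps $g_i^{-1}(E_{i-1}\cap Q_i)$ into $g_i^{-1}(b_i)$. Its conjugate by $g_i$ is the required $s_i$.

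Now $s_m\circ\dots\circ s_1$ is the identity on $b_0$ and maps $E$ into $b_1\cup\dots\cup b_m$. To obtain $h$, follow it by a diffeomorphism supported in the domain $U$ that maps $b_0,\dots,b_m$ into $\B^n$ by homotheties.
\end{proof}

\section{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:ss}}\label{sec:proof}

The implication (2)$\Rightarrow$(1) is contained in the following statement, which also applies to sets that are not uniformly perfect.

\begin{theorem}\label{thm:main2}
Let $n\geq2$ and let $X\subset\R^n$ be compact and $c$-uniformly tame. There is a quasiconformal homeomorphism $G$ of $\R^n$, with dilatation depending only on $n$ and $c$, such that $G(X)\subset\C$. If $X$ is also $c$-uniformly perfect, then we can arrange that $G(X)=\C$.
\end{theorem}

As in \cite{MM,Ve}, the map is built one generation at a time. The compressions $h_U$ need not be conformal near $X$, so composing them directly could accumulate distortion. We prevent this by moving the whole next generation into the ball $b_U$, on which $h_U$ is conformal.

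\begin{proof}
We may assume that $\diam X=1$. Take $K$ and $\delta$ from Proposition \ref{prop:compress} and put $\lambda=\delta/(100c^2)$. Call the $\lambda^k$-cells the cells of \emph{generation} $k$. There is a single cell $U_0$ of generation $0$, since each ball in the definition of the $1$-cells contains $X$.

Let $U$ have generation $k$, and let $\Omega_U=h_U^{-1}(D_U)$. This is a $K$-quasiball with
\[N_{\delta\lambda^k}(X\cap U)\cup b_U\subset\Omega_U\subset U.\]
The \emph{children} $U_1,\dots,U_m$ of $U$ are the cells of generation $k+1$ that meet $X\cap U$. By \eqref{eq:cell} their diameters are less than $\delta\lambda^k/(2c)$, so they lie in $\Omega_U$. Comparing volumes gives $m\leq M=M(n,c)$. If $X$ is $c$-uniformly perfect, then $\diam(X\cap U)\geq\lambda^k/(2c)$, and so $m\geq2$.

We assign a word $v(U)$ to each cell. Let $v(U_0)$ be empty, and suppose that $v(U)=v$. If $m=1$, put $v(U_1)=v1$. If $m\geq2$, put
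\[v(U_i)=v2^{i-1}1\quad(i<m),\qquad v(U_m)=v2^{m-1},\]
where the powers denote repetition of a letter; in this case the sets $\C_{v(U_i)}$ partition $\C_v$. In both cases $|v|<|v(U_i)|\leq|v|+M$, and by \eqref{eq:Bv} the balls $\frac54B_{v(U_i)}$ are disjoint subsets of $B_v$. Let $\sigma_U$ be the homothety of $D_U$ onto $B_{v(U)}$, and set
\[H_U=\sigma_U\circ h_U.\]
Thus $H_U(\Omega_U)=B_{v(U)}$ and $H_U$ is a homothety on $b_U$.

Choose balls $b_1,\dots,b_m$ whose doubles are disjoint subsets of $b_U$ and whose radius is $1/(2M)$ times that of $b_U$. Lemma \ref{lem:move2} gives $K'=K'(n,c)$ and $K'$-quasiconformal maps $p$ and $q$, supported in $\Omega_U$ and in $B_{v(U)}$ respectively, which restrict to homotheties
\[p:D_{U_i}\to b_i,\qquad q:H_U(b_i)\to B_{v(U_i)}\qquad(1\leq i\leq m)\]
onto the indicated balls. Define
\[\Psi_U=q\circ H_U\circ p\circ h_{U_1}\circ\dots\circ h_{U_m}.\]
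Since the maps $h_{U_i}$ have disjoint supports, $\Psi_U$ is $(KK')^2$-quasiconformal. On $D_{U_i}$ the map $q\circ H_U\circ p$ is a homothety onto $B_{v(U_i)}$, so it equals $\sigma_{U_i}$ there. Therefore
\begin{equation}\label{eq:glue}
\Psi_U=H_U\text{ outside a compact subset of }\Omega_U,\qquad\Psi_U=H_{U_i}\text{ on }\Omega_{U_i}.
\end{equation}

Let $G_0=H_{U_0}$. Obtain $G_{k+1}$ from $G_k$ by replacing it with $\Psi_U$ on $\Omega_U$, for each of the finitely many cells $U$ of generation $k$. By \eqref{eq:glue} and induction, $G_k$ is a homeomorphism of $\R^n$ which equals $H_U$ on $\Omega_U$ for every $U$ of generation $k$. Near each point it agrees with $G_0$ or with a single $\Psi_U$, so it is $(KK')^2$-quasiconformal. All $G_k$ agree outside $U_0$. By (C), a subsequence converges to a $(KK')^2$-quasiconformal homeomorphism $G$.

If $U$ has generation $k$, then $G_k(X\cap U)$ and $\C_{v(U)}$ are nonempty subsets of $B_{v(U)}$, and $\diam B_{v(U)}\leq2\cdot3^{-k}$. Hence $G(X)\subset\C$. If $X$ is $c$-uniformly perfect, the sets $\C_{v(U)}$ of each generation cover $\C$, and so $G(X)=\C$.
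\end{proof}

For condition (3) we use two results from geometric topology. They are the only reason for excluding $n=4$.

\begin{theorem}[Bing \cite{Bi} for $n=3$, McMillan \cite{Mc} for $n\geq5$]\label{thm:ulc}
Let $n\geq3$, $n\neq4$, and let $E\subset\R^n$ be a Cantor set. Suppose that for each $a>0$ there is $b>0$ such that every loop in $\R^n\setminus E$ of diameter less than $b$ is null-homotopic in a subset of $\R^n\setminus E$ of diameter less than $a$. Then $E$ is tame.
\end{theorem}

\begin{theorem}[Moise \cite{Mo} for $n=3$, Sullivan \cite{Su}; see {\cite[\S4]{TV}}]\label{thm:approx}
For $n\geq3$, $n\neq4$, every homeomorphism of $\S^n$ is a uniform limit of quasiconformal homeomorphisms of $\S^n$.
\end{theorem}

\begin{lemma}\label{lem:small}
Let $n\geq3$, $n\neq4$. Each point of a tame Cantor set $E\subset\R^n$ lies in arbitrarily small quasiballs whose boundaries miss $E$.
\end{lemma}

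\begin{proof}
Write $E=H(\C)$ with $H$ a homeomorphism of $\R^n$. A point $x\in E$ lies in arbitrarily small sets $H(B_v)$, and $H(\partial B_v)\cap E=\emptyset$. Approximate $H$ on $\S^n=\R^n\cup\{\infty\}$ by quasiconformal homeomorphisms $g_j$. After composing with rotations that tend to the identity, $g_j(\infty)=\infty$. Since $g_j\to H$ and $g_j^{-1}\to H^{-1}$ uniformly on $\S^n$, we can take $g_j(B_v)$ with $j$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Conditions (1) and (2) are equivalent by Lemma \ref{lem:nec} and Theorem \ref{thm:main2}.

\emph{(2) implies (3).} Let $X$ be $c$-uniformly tame; we know that it is $2c$-uniformly disconnected. Let $\g$ be a loop with $d=\dist(\g,X)>0$, and let $\Gamma_0:\D\to\R^n$ be the cone over $\g$ from one of its points. If $\diam\g\leq d/2$, then $\Gamma_0$ is the required disk. Suppose that $\diam\g>d/2$. Cover $X$ by quasiballs $Q_1,\dots,Q_m$ with $Q_i\subset B(x_i,d/2)$, $x_i\in X$, and $\dist(\partial Q_i,X)\geq d/(2c)$. They cover $N_{d/(2c)}(X)$, and their closures miss $\g$. By uniform disconnectedness, each component of $\bigcup_i\overline{Q_i}$ has diameter at most $5cd$.

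We define $\Gamma_i$ from $\Gamma_{i-1}$ for $i=1,\dots,m$. The compact set $A=\Gamma_{i-1}^{-1}(\overline{Q_i})$ has topological dimension at most $2\leq n-1$, so maps from closed subsets of $A$ to $\S^{n-1}$ extend over $A$ \cite[Theorem VI 4]{HW}. In particular, the restriction of $\Gamma_{i-1}$ to $\Gamma_{i-1}^{-1}(\partial Q_i)$ extends to a map $A\to\partial Q_i$. Let $\Gamma_i$ be this extension on $A$, and $\Gamma_{i-1}$ elsewhere. The final map $\Gamma_m$ extends $\g$. Each of its values lies on some $\partial Q_i$ or outside all $Q_i$, so $\dist(\Gamma_m,X)\geq d/(2c)$. Values have been moved only within components of $\bigcup_i\overline{Q_i}$, so $\diam\Gamma_m\leq\diam\g+10cd\leq21c\diam\g$.

\emph{(3) implies (2) if $n\neq4$.} Let $\mathcal F$ be the family of all compact sets satisfying (3) with a given constant $c$, and let $T=\lim X_j'$ be a weak tangent. We verify the hypothesis of Lemma \ref{lem:tangent}. This is trivial if $T=\{0\}$. Otherwise $\liminf\diam X_j'>0$, and uniform perfectness shows that $T$ has no isolated points. As $T$ is uniformly disconnected, its $1$-piece $E$ containing $0$ is a Cantor set.

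A loop $\g$ in $\R^n\setminus T$ bounds, for large $j$, a disk of diameter at most $c\diam\g$ at distance at least $\dist(\g,T)/(2c)$ from $X_j'$. For large $j$ this disk misses $T$. Now let $\g$ be a loop in $\R^n\setminus E$ of diameter less than $1$. If its convex hull misses $E$, it contracts there. If not, then $\g\subset N_1(E)$, so $\g$ misses $T$ and bounds a disk in $\R^n\setminus T$ of diameter at most $c\diam\g$. By Theorem \ref{thm:ulc}, $E$ is tame. Lemma \ref{lem:small} gives a quasiball $Q$ with $0\in Q$, $\overline Q\subset\B^n$ and $\partial Q\cap E=\emptyset$. Since $T\cap\B^n\subset E$, we have $\partial Q\cap T=\emptyset$.
\end{proof}

\subsection{Sets in a hyperplane and self-similar sets}\label{sec:cor}

To recover Theorem \ref{thm:Ve} from Theorem \ref{thm:main2}, one step of the lifting used in \cite{Ve} is enough. Let $X\subset\R^n\times\{0\}$ be compact and $c$-uniformly disconnected, and let $E$ be the $r$-piece containing $x\in X$. The map
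\[\Phi(y,t)=\big(y,\,t+4c\max\{0,r-\dist((y,0),E)\}\big)\]
is a $5c$-bi-Lipschitz homeomorphism of $\R^{n+1}$. It raises $E$ by $4cr$ and fixes $X\setminus E$. Hence the quasiball $Q=\Phi^{-1}(B(\Phi(x),2cr))$ satisfies $x\in Q\subset B(x,10c^2r)$ and $\dist(\partial Q,X)\geq r/5$. So $X$ is uniformly tame in $\R^{n+1}$.

\begin{proof}[Proof of Corollary \ref{cor:ss}]
Suppose that $X$ is tame. By self-similarity it is uniformly perfect. Let $a>0$ be the least distance between two of the sets $\phi_i(X)$. If $\phi_w$ is a composition of the maps $\phi_i$, with ratio $r_w$, then $\dist(\phi_w(X),X\setminus\phi_w(X))\geq ar_w$. By Lemma \ref{lem:small}, $X$ is covered by finitely many quasiballs $Q_l$ which meet $X$, have diameter less than $a/2$, and satisfy $\dist(\partial Q_l,X)\geq\tau$ for some $\tau\in(0,a/2)$.

Given $x\in X$ and $r\leq a$, take the shortest $w$ with $x\in\phi_w(X)$ and $ar_w\leq r$. Then $r_w$ is comparable to $r$. Some $\phi_w(Q_l)$ contains $x$; it lies in $B(x,r)$, and its boundary is at distance at least $\tau r_w$ from $X$. For $a<r<2\diam X$ use the quasiball found for radius $a$, and for the remaining $r$ use $B(x,r)$. Thus $X$ is uniformly tame, and Theorem \ref{thm:main} applies. The converse is trivial.
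\end{proof}

\section{Proof of Theorem \ref{thm:dim}}\label{sec:dim}

In this section $n\geq3$ and $d=n-2$. We write $\dim_H$ for Hausdorff dimension and PL for piecewise linear. Theorem \ref{thm:dim} follows by applying the next proposition to weak tangents.

\begin{proposition}\label{prop:dim}
There is $\e=\e(n,c)>0$ with the following property. If $T\subset\R^n$ is closed and $c$-uniformly disconnected, and $\dim_HT<d+\e$, then each point of $T$ lies in a quasiball whose boundary misses $T$.
\end{proposition}

We will show that two-dimensional polyhedra can be pushed off $T$, and then use engulfing. The gain $\e$ comes from the first lemma. It is in the spirit of the dimension estimates for uniformly non-flat sets in \cite{Da,Vi}.

\begin{lemma}\label{lem:gain}
Let $\Sigma\subset\R^n$ be a locally finite union of closed triangles. There is $\e=\e(n,c,\Sigma)>0$ with the following property. Let $Z$ be a nonempty compact $c$-uniformly disconnected set such that, for all $z\in Z$ and all integers $k\geq0$, the set $Z\cap\overline B(z,2^{-k})$ meets every congruent copy of $2^{-k}\Sigma$. Then $\dim_HZ\geq d+\e$.
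\end{lemma}

\begin{proof}
Let $\mathcal Z$ be the class of such sets that contain $0$. If $z\in Z\in\mathcal Z$ and $k\geq0$, then $2^k(Z-z)\in\mathcal Z$. Let $\nu(Z,s)$ be the largest size of an $s$-separated subset of $Z\cap\overline B(0,1)$.

Let $Y$ be such a largest subset, where $s\leq1$. Since $Z\cap\overline B(0,1)$ meets $\Sigma+y$ for every $y\in\B^n$, the sets $p-N_s(\Sigma\cap\overline B(0,2))$, $p\in Y$, cover $\B^n$. Each has volume at most a constant times $s^d$. So there is $a=a(n,\Sigma)>0$ with
\begin{equation}\label{eq:lower}
\nu(Z,s)\geq as^{-d}\qquad(Z\in\mathcal Z,\ 0<s\leq1).
\end{equation}

Put $M=2\cdot8^d$. We claim that there is $j\geq1$ such that
\begin{equation}\label{eq:better}
\nu(Z,2^{-j})\geq M2^{jd}\qquad\text{for all }Z\in\mathcal Z.
\end{equation}
If not, choose a counterexample $Z_j$ for each $j$ and let $A_j=Z_j\cap\overline B(0,1/2)$. Let $t=2^{-k}$ with $1\leq k\leq j$, and let $Y$ be a maximal $3t$-separated subset of $A_j$. The balls $\overline B(y,t)$, $y\in Y$, lie in $\overline B(0,1)$ and are at mutual distance at least $2^{-j}$. By \eqref{eq:lower}, each contains a $2^{-j}$-separated subset of $Z_j$ with at least $a(2^jt)^d$ points. Hence $Y$ has at most $(M/a)t^{-d}$ points.

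Let $A$ be a subsequential Hausdorff limit of the $A_j$. For every $t=2^{-k}$, $k\geq1$, it is covered by at most $(M/a)t^{-d}$ closed balls of radius $3t$, so $\mathcal H^d(A)<\infty$. Moreover, $A$ is $c$-uniformly disconnected and meets every congruent copy of $\frac12\Sigma$.

The set $A$ is purely $d$-unrectifiable. Otherwise it would contain a bi-Lipschitz image of a subset of $\R^d$ of positive measure \cite[3.2.18]{Fe}, and such a subset fails to be uniformly disconnected near a density point. By the Besicovitch--Federer theorem \cite[Theorem 18.1]{Ma}, the orthogonal projection of a purely $d$-unrectifiable compact set of finite $\mathcal H^d$-measure to almost every $d$-plane is a null set. Since $\Sigma$ consists of countably many triangles, there is a rotation $O$ such that the projection of $A$ along the plane of each triangle of $O(\frac12\Sigma)$ is null. Then the difference set $A-O(\frac12\Sigma)$ has Lebesgue measure zero. So some translate of $O(\frac12\Sigma)$ misses $A$. This contradiction proves \eqref{eq:better}.

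Put $\lambda=2^{-j-3}$ and $m=2\lambda^{-d}$. By \eqref{eq:better}, each set $Z\cap\overline B(z,\lambda^k)$ with $z\in Z$ and $k\geq0$ contains $m$ points that are $8\lambda^{k+1}$-separated. The closed balls of radius $2\lambda^{k+1}$ about them lie in $\overline B(z,2\lambda^k)$ and are at mutual distance at least $4\lambda^{k+1}$. Iterating and distributing mass equally, we obtain a probability measure on $Z$ which gives mass at most $m^{-k}$ to every set of diameter less than $4\lambda^k$. Therefore
\[\dim_HZ\geq\frac{\log m}{\log(1/\lambda)}=d+\frac1{j+3}.\qedhere\]
\end{proof}

We call a compact subset $A$ of an open set $U$ \emph{avoidable in $U$} if for every compact polyhedron $P\subset\R^n$ of dimension at most $2$ there is a PL homeomorphism $h$ supported in $U$ with $h(P)\cap A=\emptyset$. The next lemma is the familiar stretching towards a dual skeleton; compare \cite{St}.

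\begin{lemma}\label{lem:dual}
Let $A$ be a compact set that misses the $2$-skeleton of a locally finite rectilinear triangulation of $\R^n$ of mesh at most $\rho$, and let $U=N_{3\rho}(A)$. There is a compact polyhedron $L\subset U$ of dimension at most $n-3$ such that, for each open $V\supset L$, some PL homeomorphism supported in $U$ maps $A$ into $V$. Moreover, $A$ is avoidable in $U$.
\end{lemma}

\begin{proof}
Let $\mathcal K$ be the barycentric subdivision. Let $\tau:\R^n\to[0,1]$ be affine on the simplices of $\mathcal K$, equal to $0$ at the barycenters of the original simplices of dimension at most $2$, and equal to $1$ at the other vertices. Then $\tau^{-1}(0)$ is the original $2$-skeleton and $\tau^{-1}(1)$ has dimension $n-3$. Let $S$ be the union of the closed simplices of $\mathcal K$ that meet $A$, and let $L=S\cap\tau^{-1}(1)$. Given $V$, choose $a,b\in(0,1)$ with $A\subset S\cap\{\tau\geq a\}$ and $S\cap\{\tau\geq b\}\subset V$.

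Form two derived subdivisions of $\mathcal K$. In simplices on which $\tau$ is constant, use the barycenter for both. In every other simplex use an interior point with $\tau=a$ for the first subdivision. For the second, use an interior point with $\tau=b$ if the simplex lies in $S$, and the same point as before if it does not. The natural simplicial isomorphism $h$ between the two subdivisions preserves each simplex of $\mathcal K$ and is the identity on those that miss $S$, so it is supported in $U$. No simplex of either subdivision has both a vertex with $\tau=0$ and a vertex with $\tau=1$. Hence $h$ maps $S\cap\{\tau\geq a\}$ onto $S\cap\{\tau\geq b\}$, and $h(A)\subset V$.

Finally, let $P$ be a compact polyhedron of dimension at most $2$. The difference set $P-L$ has dimension at most $n-1$, so there are arbitrarily small $y\notin P-L$. Let $\chi$ be a PL function with compact support in $U$ and equal to $1$ on $L$. For such a small $y$, the map $g(x)=x+\chi(x)y$ is a PL homeomorphism with $g(L)\cap P=\emptyset$. Take $h$ as above for $V=g^{-1}(\R^n\setminus P)$. Then $(g\circ h)^{-1}(P)$ misses $A$.
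\end{proof}

Fix a triangulation of $\R^n$ of mesh at most $1/6$, with $2$-skeleton $\Sigma_0$, and the least integer $q$ with $2^q\geq c$. Let $\e$ be given by Lemma \ref{lem:gain} for $\Sigma=2^{-q}\Sigma_0$, and let $T$ be as in Proposition \ref{prop:dim}. We call the $2^{-k}$-pieces of $T$ the pieces of \emph{level} $k$, and regard the level as part of the data of a piece. For a piece $A$ of level $k$ put $U(A)=N_{2^{-k-1}}(A)$. A homeomorphism supported in $U(A)$ fixes $T\setminus A$ pointwise. In particular, it creates no new intersections of a polyhedron with $T\setminus A$.

\begin{lemma}\label{lem:avoid}
Every piece $A$ of $T$, of any level, is avoidable in $U(A)$.
\end{lemma}

\begin{proof}
Call a piece \emph{bad} if this fails, and suppose that there is a bad piece $A_0$. After scaling by a power of $2$, it has level $0$. Call a piece $A\subset A_0$ of level $l\geq0$ \emph{marked} if the pieces of levels $0,1,\dots,l$ containing it are all bad. Let $Z_l$ be the union of the marked pieces of level $l$. These compact sets decrease; let $Z$ be their intersection.

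Let $A$ be marked of level $l$. We show by induction that, for $m\geq l$, the set $A\cap Z_m$ is not avoidable in $U(A)$. For $m=l$ this says that $A$ is bad. Next, $A\cap Z_m$ is the disjoint union of $A\cap Z_{m+1}$ and finitely many pieces $A_i$ of level $m+1$ which are not bad. If $A\cap Z_{m+1}$ were avoidable in $U(A)$, we could push a given polyhedron off it, and then off each $A_i$ in turn within $U(A_i)\subset U(A)$. Then $A\cap Z_m$ would be avoidable in $U(A)$. This completes the induction.

By Lemma \ref{lem:dual}, each $A\cap Z_m$ meets every congruent copy of $2^{-l}\Sigma_0=2^{q-l}\Sigma$. By compactness, so does $A\cap Z$; in particular $Z\neq\emptyset$. Every $z\in Z$ lies in a marked piece of each level $l\geq0$, and that piece is contained in $\overline B(z,2^{q-l})$. So Lemma \ref{lem:gain} applies and gives $\dim_HT\geq\dim_HZ\geq d+\e$, a contradiction.
\end{proof}

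We use the following case of the engulfing theorem.

\begin{theorem}[Stallings {\cite[Theorem 3.1]{St}}]\label{thm:engulf}
Let $D\subset W$ be open subsets of $\R^n$ and let $L\subset W$ be a compact polyhedron of dimension at most $n-3$. If the pair $(W,D)$ is $(n-3)$-connected, then $L\subset h(D)$ for some PL homeomorphism $h$ supported in $W$.
\end{theorem}

\begin{proof}[Proof of Proposition \ref{prop:dim}]
Let $x\in T$ and let $E$ be the piece of level $0$ containing $x$. Put $B=B(x,c+1)$ and $W=B\setminus(T\setminus E)$. Then $W$ is open and contains $N_1(E)$. In the one-point compactification of $B$, which is an $n$-sphere, the complement of $W$ is compact and zero-dimensional. By Alexander duality, the reduced homology of $W$ vanishes in degrees at most $n-2$.

We check that $W$ is simply connected. Let $\g$ be a polygonal loop in $W$ and let $P\subset B$ be a cone over it. Choose $k\geq0$ such that $(c+1)2^{-k}$ is less than both $\dist(\g,T\setminus E)$ and $\dist(P,\partial B)$. Finitely many pieces $A\subset T\setminus E$ of level $k$ meet $P$, and for these $U(A)\subset B\setminus\g$. Pushing $P$ off them in turn by Lemma \ref{lem:avoid}, we obtain a null-homotopy of $\g$ in $W$. By the Hurewicz theorem, $W$ is $(n-2)$-connected. Fix a ball $D$ with $\overline D\subset W$; then Theorem \ref{thm:engulf} applies to $(W,D)$.

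Apply Lemma \ref{lem:avoid} to $E$ and the union of the triangles of $\Sigma_0$ that meet $\overline B$. Taking the inverse map, we get a PL homeomorphism $h_1$ supported in $N_{1/2}(E)$ with $h_1(E)\cap\Sigma_0=\emptyset$. Note that $N_{1/2}(h_1(E))\subset W$. Let $L$ be given by Lemma \ref{lem:dual} for $h_1(E)$ and $\rho=1/6$. By Theorem \ref{thm:engulf} and Lemma \ref{lem:dual}, there are PL homeomorphisms $h_2$ and $h_3$ supported in $W$ with $L\subset h_2(D)$ and $h_3(h_1(E))\subset h_2(D)$. Set
\[Q=h_1^{-1}\circ h_3^{-1}\circ h_2(D).\]
A compactly supported PL homeomorphism is bi-Lipschitz, so $Q$ is a quasiball. Since $E\subset Q$, $\overline Q\subset W$ and $T\cap W=E$, its boundary misses $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dim}]
Choose $s<d+\e$ and $C$ such that $X$ is $(C,s)$-homogeneous. Let $\mathcal F$ be the family of all compact, $c$-uniformly disconnected and $(C,s)$-homogeneous subsets of $\R^n$. The covering bounds pass to limits, so each weak tangent of $\mathcal F$ has Hausdorff dimension at most $s$. By Proposition \ref{prop:dim} and Lemma \ref{lem:tangent}, $X$ is uniformly tame with a constant depending only on $n,c,C,s$. Now apply Theorem \ref{thm:main2}.
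\end{proof}

Without uniform perfectness, the same proof gives a quasiconformal homeomorphism of $\R^n$ that maps $X$ into $\C$; compare \cite[Corollary 1]{Ve}.

\section{Proof of Theorem \ref{thm:wild}}\label{sec:wild}

Following Blankinship \cite{Bl} and Daverman and Edwards \cite{DE}, we use Antoine's chain to cut a set of codimension two into pieces, one coordinate direction at a time. To keep the geometry bounded, we do not work with embedded tubes. We work with sublevel sets of Lipschitz maps $\R^n\to\R^2$, whose topology need not be controlled.

Write points of $\R^3$ as $(t,y)$ with $y=(y_1,y_2)$. For $i\in\Z$ define a $1$-Lipschitz map $\theta_i:\R^3\to\R^2$ by
\[\theta_i(t,y)=\begin{cases}
\big(|(t-3i,y_1)|-2,\ y_2\big),&i\text{ even},\\
\big(|(t-3i,y_2)|-2,\ y_1\big),&i\text{ odd}.
\end{cases}\]
Its zero set is a circle $C_i$ of radius $2$, and $|\theta_i|=\dist(\cdot,C_i)$. These circles form an infinite chain and are at mutual distance at least $1$. The solid tori $V_i=\{|\theta_i|\leq1/3\}$ satisfy
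\begin{equation}\label{eq:tori}
V_i\subset\{|t-3i|\leq\tfrac52,\ |y|\leq\tfrac52\},\qquad\dist(V_i,V_{i'})\geq\tfrac13\quad(i\neq i').
\end{equation}

We call a continuous map $u:\D\to\R^2$ \emph{$\rho$-essential} if there is a loop $\alpha$ in $\D$ such that $|u\circ\alpha|>\rho$ and $u\circ\alpha$ has nonzero winding number about $0$. Such a map has a zero. If $\|u-\tilde u\|_\infty\leq\tau<\rho$ and $\tilde u$ is continuous, then $\tilde u$ is $(\rho-\tau)$-essential. The first lemma is a form of the classical linking property of Antoine's chain.

\begin{lemma}\label{lem:chain}
Let $f=(t,u):\D\to\R\times\R^2$ be continuous. If $u$ is $3$-essential, then $\theta_i\circ f$ is $\frac14$-essential for some $i$.
\end{lemma}

\begin{proof}
Suppose not, and put $v_i=\theta_i\circ f$. Then $v_i$ has a continuous argument on the relatively open set $\{|v_i|>1/4\}$. Restrict it to $\{|v_i|=1/3\}$ and extend the restriction to a continuous function $\omega_i:\D\to\R$. The torus $V_i$ is a product $C_i\times\overline B(0,1/3)$ whose second coordinate is $\theta_i$. On each set $f^{-1}(V_i)$, keep the first coordinate of $f$ in this product and replace the second by $\frac13(\cos\omega_i,\sin\omega_i)$. The new map is continuous, misses all $C_i$, and equals $f$ where $|u|>3$.

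The loop $\alpha$ showing that $u$ is $3$-essential is null-homotopic in $\D$. So $f\circ\alpha$ extends to a map $g=(g_0,g_1,g_2):\D\to\R^3\setminus\bigcup_iC_i$. On $\partial\D$, the map $(g_1,g_2)$ has modulus greater than $3$ and nonzero winding number. After a small perturbation, $g$ is smooth and $0$ is a regular value of $g_1$, $g_2$ and $(g_1,g_2)$. Up to sign, the winding number is the intersection number of $g$ with the $t$-axis.

Let $D_i$ be the flat closed disk bounded by $C_i$, and let
\[J_i=D_i\cap D_{i+1}=[3i+1,3i+2]\times\{0\}.\]
Since $g$ misses $C_i$ and $g(\partial\D)$ misses $D_i$, the set $g^{-1}(D_i)$ is a finite union of closed curves in the interior of $\D$, oriented as level curves of $g_1$ or $g_2$. Closed curves in the plane have intersection number zero. Applied to $g^{-1}(D_i)$ and $g^{-1}(D_{i+1})$, this shows that $g$ has intersection number zero with $J_i$.

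Consider the infinite path which, for each $i$ in turn, follows a half of $C_i$ from $(3i-2,0)$ to $(3i+2,0)$ and then $J_i$ back to $(3i+1,0)$. Its intersection number with $g$ is zero. But it is properly homotopic to the $t$-axis within $\{|y|\leq2\}$, a set that misses $g(\partial\D)$. This is a contradiction.
\end{proof}

The second lemma controls the dimension.

\begin{lemma}\label{lem:pl}
There is $A=A(n)\geq1$ such that for every $2$-Lipschitz map $v:\R^n\to\R^2$ there is an $A$-Lipschitz map $\tilde v$ with $\|\tilde v-v\|_\infty\leq1/8$ and the following property. For $0<\tau\leq1$, the intersection of $\{|\tilde v|\leq\tau\}$ with any ball of radius $1$ can be covered by at most $A\tau^{2-n}$ balls of radius $\tau$.
\end{lemma}

\begin{proof}
Fix a $\Z^n$-periodic triangulation of mesh at most $1/32$. Fix a locally finite subset $S$ of $\R^2$ with $N_{1/16}(S)=\R^2$, such that $0\notin S$ and no line through $0$ contains two points of $S$. At each vertex $p$, let $\tilde v(p)$ be a point of $S$ nearest to $v(p)$, and extend affinely over simplices. Then $\|\tilde v-v\|_\infty\leq1/8$. The Lipschitz constant of $\tilde v$ is bounded in terms of $n$, as there are finitely many simplices up to translation.

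On a simplex that meets $\{|\tilde v|\leq1\}$, the vertex values lie in a fixed finite subset of $S$. So, up to translations of the domain, only finitely many affine maps of simplices occur, independently of $v$. If such a map has rank $2$, the set $\{|\tilde v|\leq\tau\}$ lies within a constant times $\tau$ of an $(n-2)$-plane. If it has smaller rank, the image of the simplex is a point of $S$ or a segment with endpoints in $S$, so $|\tilde v|$ is bounded below on it by a positive constant. In both cases the covering bound holds on the simplex. A ball of radius $1$ meets boundedly many simplices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wild}]
We first construct a set $Y$ with all the required properties except uniform perfectness, and then enlarge it.

\emph{Step 1: construction of $Y$.} Fix $\Lambda\geq24A$. For $k\geq0$ let $j(k)\in\{1,\dots,n\}$ be congruent to $k$ modulo $n$. For each finite word $w$ in the alphabet $\Z$ we define a $\Lambda^{|w|}$-Lipschitz map $u_w:\R^n\to\R^2$. Start with
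\[u_\varnothing(x)=\big(|(x_1,\dots,x_{n-1})|-10,\ x_n\big).\]
Given $u_w$ with $|w|=k$, put
\[f_w(x)=(\Lambda^kx_{j(k)},u_w(x)),\qquad v_{wi}=\theta_i\circ f_w.\]
These maps are $2\Lambda^k$-Lipschitz. Lemma \ref{lem:pl}, applied at scale $\Lambda^{-k}$, gives an $A\Lambda^k$-Lipschitz map $\tilde v_{wi}$ within $1/8$ of $v_{wi}$. Let $u_{wi}=(\Lambda/A)\tilde v_{wi}$. Finally, set
\[Y_w=\{|u_w|\leq3\},\qquad Y=\bigcap_{k\geq0}\bigcup_{|w|=k}Y_w.\]
On $Y_{wi}$ we have $|v_{wi}|\leq3A/\Lambda+1/8\leq1/4$, so
\begin{equation}\label{eq:in}
f_w(Y_{wi})\subset V_i.
\end{equation}
By \eqref{eq:tori}, $Y_{wi}\subset Y_w$. Since $Y_\varnothing$ is compact, only finitely many $Y_w$ of each length are nonempty, and $Y$ is compact.

\emph{Step 2: linking.} Let $\g(\varphi)=(10+4\cos\varphi,0,\dots,0,4\sin\varphi)$. Then $u_\varnothing\circ\g$ is the circle of radius $4$ about $0$, so $\dist(\g,Y)\geq1$. Let $\Gamma:\D\to\R^n$ be any continuous extension of $\g$. The map $u_\varnothing\circ\Gamma$ is $3$-essential. If $u_w\circ\Gamma$ is $3$-essential, then by Lemma \ref{lem:chain} some $v_{wi}\circ\Gamma$ is $\frac14$-essential. Hence $\tilde v_{wi}\circ\Gamma$ is $\frac18$-essential, and $u_{wi}\circ\Gamma$ is $3$-essential. Thus $\Gamma(\D)$ meets some $Y_w$ of every length, and therefore it meets $Y$. So $\g$ is not null-homotopic in $\R^n\setminus Y$.

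\emph{Step 3: geometry of $Y$.} By \eqref{eq:tori} and \eqref{eq:in}, applied to the longest common prefix,
\begin{equation}\label{eq:sep}
\dist(Y_w,Y_{w'})\geq\Lambda^{-k}/6\qquad\text{if }w\neq w',\ |w|=|w'|=k+1.
\end{equation}
Also, if $|w|=k$, the coordinate $x_{j(k)}$ varies by at most $5\Lambda^{-k}$ on $Y_{wi}$. Using $n$ consecutive generations, we get $\diam Y_w\leq5\sqrt n\Lambda^{n-k}$ for $|w|=k\geq n$. If $\Lambda^{-k-1}<r\leq\Lambda^{-k}$ with $k\geq n$, then by \eqref{eq:sep} an $r$-chain in $Y$ stays in one $Y_w$ with $|w|=k$, so its diameter is at most $5\sqrt n\Lambda^{n+1}r$. Since $Y$ is bounded, it follows that $Y$ is $c$-uniformly disconnected for some $c$.

By \eqref{eq:sep}, a subset of $Y$ of diameter less than $\Lambda^{-k}/6$ lies in one $Y_{wi}$ with $|w|=k$. By Lemma \ref{lem:pl} with $\tau=3A/\Lambda$, it is covered by at most $A\Lambda^{n-2}$ balls of radius $3A\Lambda^{-k-1}$. Hence it is a union of at most $A'\Lambda^{n-2}$ sets of diameter less than $\Lambda^{-k-1}/6$, where $A'\geq1$ depends only on $n$. By iteration, $Y$ is $(C,\alpha)$-homogeneous for some $C$, with
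\[\alpha=n-2+\frac{\log A'}{\log\Lambda}.\]
We choose $\Lambda$ so large that $\alpha<s$.

\emph{Step 4: the set $X$.} For $k\geq1$ let $S_k$ be a maximal $4^{-k}$-separated subset of $\{x:\dist(x,Y)=4^{-k}\}$. For $p\in S_k$ put $t_p=4^{-k-1}$ and $E_p=p+t_p\C$. Let
\[X=Y\cup\bigcup_{k\geq1}\bigcup_{p\in S_k}E_p.\]
On $E_p$ the distance to $Y$ lies between $3t_p$ and $5t_p$. It follows that $X$ is compact and misses $\g$, and that $\dist(E_p,X\setminus E_p)\geq t_p$. By Step 2, $\R^n\setminus X$ is not simply connected. Below, $\lesssim$ and $\gtrsim$ allow constants depending on $Y$.

An $r$-chain in $X$ that meets some $E_p$ with $t_p\geq r$ stays in $E_p$, and has diameter at most $3r$. Any other $r$-chain in $X$ lies in $N_{5r}(Y)$, and nearest points in $Y$ form an $11r$-chain. So $X$ is uniformly disconnected.

For uniform perfectness it suffices to show that $\diam(X\cap B(x,r))\gtrsim r$ for $x\in X$ and $r\leq1$. If $x\in Y$, the component of $N_{4^{-k}}(Y)$ containing $x$ has diameter at most $(2c+2)4^{-k}$, and its boundary points are at distance exactly $4^{-k}$ from $Y$. So for every $k\geq1$ there is $p\in S_k$ with $4^{-k}\leq|p-x|\leq(2c+3)4^{-k}$, which gives the estimate. If $x\in E_p$ and $r\leq10t_p$, use the uniform perfectness of $\C$. If $x\in E_p$ and $r>10t_p$, then $B(x,r)$ contains a ball of radius $r/2$ centered on $Y$.

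It remains to cover $X\cap B$ by balls of radius $r$, where $B$ has radius $R\geq r$. Let $\beta=\log2/\log3$, so that $\beta<1\leq\alpha$. The set $Y$ and the sets $E_p$ with $t_p<r$ lie in $N_{5r}(Y)$, and together require $\lesssim(R/r)^\alpha$ balls. For $t=4^{-k-1}\in[r,R]$, the homogeneity of $Y$ shows that $\lesssim(R/t)^\alpha$ sets $E_p$ with $t_p=t$ meet $B$. Each requires $\lesssim(t/r)^\beta$ balls, and
\[\sum_t(R/t)^\alpha(t/r)^\beta\lesssim(R/r)^\alpha.\]
The sets $E_p$ with $t_p>R$ are at mutual distance at least $R$, so boundedly many meet $B$, and each requires $\lesssim(R/r)^\beta$ balls. Hence $\dim_AX\leq\alpha<s$.

Being compact, perfect and totally disconnected, $X$ is a Cantor set. It is wild because $\R^n\setminus\C$ is simply connected for $n\geq3$.
\end{proof}

\end{document}
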